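\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{An elementary proof of flatness for Hecke algebras of complex orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a connected complex manifold with a faithful holomorphic action of a finite group $G$. The orbifold fundamental group of $X/G$ is obtained from the braid group of $X/G$ by imposing relations $T^n=1$, where $T$ is a loop around a reflection hypersurface. Deforming these relations, Etingof \cite{Et} defined the Hecke algebra $\mathcal H_\tau(X,G)$. His flatness theorem (\cite{Et}, Theorem 3.7) says that this deformation is flat whenever $\pi_2(X)\otimes\Q=0$. It covers finite, affine and double affine Hecke algebras, and it has recently been used in orbifold Floer theory \cite{HKTY}.

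The proof in \cite{Et} (see also \cite{EM}, Section 7) constructs a sheaf of Cherednik algebras on $X/G$ and deforms an equivariant $D$-module to a module over this sheaf. It then takes monodromy by means of Chen integrals, and identifies the local monodromy using \cite{GGOR}. This extends the argument of Brou\'e, Malle and Rouquier \cite{BMR} for linear actions, which follows an idea of Cherednik and rests on the commutativity of Dunkl operators.

The aim of this paper is to prove the flatness theorem, in full generality, using only general position, the Hurewicz theorem, the Gysin sequence, and the classification of central extensions by $H^2$. No Cherednik algebras, sheaves or differential equations are needed. As in \cite{BMR,Et}, we deform the regular representation, but we do so directly, one order at a time. The starting point is that the Hecke relation has the form
$$
T^n=1+h(T),
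$$
where the coefficients of $h$ vanish at $\tau=0$. So the action of $T$ to a given order determines the action of $T^n$ to the next order. The elements $T^n$ generate the pure braid group, and the condition on $\pi_2(X)$ guarantees that the operators prescribed for them define an action of this group. An explicit formula extends the action to the whole braid group.

The closest earlier argument is due to Etingof and Rains \cite{ER}. They gave a topological proof of flatness for even subgroups of Coxeter groups without finite parabolic subgroups of rank $3$, and hence for polygonal Fuchsian groups. It uses constructible sheaves on a $2$-dimensional cell complex and an auxiliary flat deformation of a quiver algebra. We know of no earlier topological proof of the general theorem. Our Lemma \ref{ext} is a form of the classical link between Wirtinger presentations, second homology and central extensions for complements in codimension two, see \cite{Si,Ku}. It is also close to the description by Fenn and Rourke \cite{FR} of the relative $\pi_2$ of such a complement in terms of meridians. We prove the form we need, and use no results of these papers.

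In Section 2 we fix notation and prove the lemma on central extensions. In Section 3 we prove the flatness theorem. Section 4 lists some generalizations given by the same proof.

\section{The braid group of a $G$-manifold}

\subsection{Braid groups and Hecke algebras}

We recall the definitions of \cite{Et}, Section 3. Let $X'\subset X$ be the set of points with trivial stabilizer. The \emph{braid group} is $B=\pi_1(X'/G)$.

Let $\widetilde X$ be the universal cover of $X$. The orbifold fundamental group $\Gamma=\pi_1^{\rm orb}(X/G)$ is the group of all lifts to $\widetilde X$ of elements of $G$. It acts faithfully and properly discontinuously on $\widetilde X$. Let $U\subset\widetilde X$ be the preimage of $X'$. It is connected, and it is a Galois covering of $X'/G$ with group $\Gamma$. Fixing a base point in $U$, we get an exact sequence
$$
1\to P\to B\to\Gamma\to 1,\qquad P=\pi_1(U).
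$$
We call $P$ the \emph{pure braid group}.

A \emph{reflection hypersurface} is a component $Y$ of complex codimension $1$ of the fixed set of an element of $G$. Its pointwise stabilizer is cyclic, of some order $n_Y$. Small counterclockwise loops around the image of $Y$ in $X/G$ form a conjugacy class $C_Y\subset B$. For each $G$-orbit of reflection hypersurfaces take formal parameters $\tau_{1Y},\dots,\tau_{n_YY}$, and write $\tau$ for the collection of all of them.

\begin{definition}
The \emph{Hecke algebra} $\mathcal H_\tau(X,G)$ is the quotient of the $\tau$-adically completed algebra $\C[B][[\tau]]$ by the closed ideal generated by the elements
$$
\prod_{j=1}^{n_Y}\bigl(T-e^{2\pi ij/n_Y}e^{\tau_{jY}}\bigr),\qquad T\in C_Y.
$$
\end{definition}

Let $\T$ be the disjoint union of the classes $C_Y$, one for each $G$-orbit of $Y$. The group $B$ acts on $\T$ by conjugation. For $T\in C_Y$ put $n_T=n_Y$. Expanding the product, we write the defining relations as
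\begin{equation}\label{hecke}
T^{n_T}=1+h_T(T),\qquad T\in\T.
\end{equation}
Here $h_T$ is a polynomial which depends only on the class $C_Y$, and whose coefficients lie in the ideal $\m$ generated by $\tau$.

\subsection{Topological preliminaries}\label{prel}

We first discard the locus where reflection hypersurfaces meet. By Cartan's lemma, the finite stabilizer $\Gamma_y$ of a point $y\in\widetilde X$ acts linearly in a suitable chart around $y$. Let $\Sigma$ be the set of $y$ at which the fixed set of $\Gamma_y$ has complex codimension at least $2$. In the chart around any point $y$, the set $\Sigma$ is the union of those fixed subspaces of subgroups of $\Gamma_y$ which have complex codimension at least $2$. So $\Sigma$ is closed, and is a countable union of submanifolds of real codimension at least $4$. Put
$$
M=\widetilde X\setminus\Sigma,\qquad D=M\setminus U.
$$
By general position, spheres of dimension at most $2$, and homotopies between them, can be moved off $\Sigma$. Hence $M$ is connected, and
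\begin{equation}\label{homot}
\pi_1(M)=1,\qquad \pi_2(M)=\pi_2(\widetilde X)=\pi_2(X).
\end{equation}

Near a point of $D$, the stabilizer acts by $(z,w)\mapsto(\zeta z,w)$, where $z\in\C$ and $\zeta$ runs over the roots of unity of some order. Thus $D$ is a \emph{smooth} closed complex hypersurface in $M$. Each component $D_i$ of $D$ lies over a reflection hypersurface $Y$, and all its points have the same stabilizer $\Gamma_i$, which is cyclic of order $n_Y$.

Let $S_i\subset U$ be the boundary of a thin $\Gamma_i$-invariant tubular neighborhood of $D_i$. It is a principal circle bundle over $D_i$, and $\Gamma_i$ acts on it by rotating the fibers. So $S_i/\Gamma_i$ is again a principal circle bundle over $D_i$, and it maps to $U/\Gamma=X'/G$. Choose a path in $U$ from the base point to $S_i$. This gives
\begin{itemize}
\item an element $T_i\in C_Y$, the class of the fiber of $S_i/\Gamma_i$;
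\item an element $\mu_i=T_i^{n_Y}\in P$, the class of the fiber of $S_i$;
\item a subgroup $P_i\subset P$, the image of $\pi_1(S_i)$.
\end{itemize}

\begin{lemma}\label{mer}
(i) The element $T_i$ commutes with $P_i$.

(ii) Each $T\in\T$ is conjugate to some $T_i$ by an element of $P$.

(iii) The elements $T^{n_T}$, $T\in\T$, lie in $P$ and generate it.
\end{lemma}

\begin{proof}
(i) The fiber of a principal circle bundle is central in the fundamental group of the total space. Apply this to $S_i/\Gamma_i$.

(ii) The loop $T$ follows a path to a small circle around a generic point of the image of $Y$, goes around the circle, and returns. We may assume that the lift of the path to $U$ ends on some $S_i$. Since $S_i$ is connected, this lift differs from the path chosen above by an element of $P$ and a path in $S_i$. The latter does not affect the class of the fiber.

(iii) These elements lie in $P$ by (ii). By \eqref{homot}, any loop in $U$ bounds a disk in $M$, which we may take transversal to $D$. So the loop is a product of conjugates of the elements $\mu_i^{\pm1}$.
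\end{proof}

\subsection{A lemma on central extensions}

The next lemma is the only place where the hypothesis on $\pi_2(X)$ is used.

\begin{lemma}\label{ext}
Assume that $\pi_2(X)\otimes\Q=0$. Let
$$
1\to A\to E\to P\to 1
$$
be a central extension, where $A$ is a complex vector space. Suppose that for each $T\in\T$ we are given a lift $e_T\in E$ of $T^{n_T}$, and that
\begin{equation}\label{equiv}
e\,e_T\,e^{-1}=e_{pTp^{-1}}\quad\text{whenever $e\in E$ lies over $p\in P$.}
\end{equation}
Then the extension has a splitting $P\to E$ which sends $T^{n_T}$ to $e_T$ for all $T\in\T$.
\end{lemma}

\begin{proof}
By \eqref{homot} and the Hurewicz theorem, $H^2(M,A)=\Hom(\pi_2(X),A)=0$. Consider the Gysin sequence, i.e., the exact sequence of the pair $(M,U)$ combined with the Thom isomorphism for the normal bundle of $D$:
$$
H^1(U,A)\to\prod_iH^0(D_i,A)\to H^2(M,A)\to H^2(U,A)\to\prod_iH^1(D_i,A).
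$$
Up to sign, the first and last maps are given by restriction to $S_i$ followed by integration along the fibers. The middle term is zero, so the first map is surjective and the last is injective. This means the following.
\begin{enumerate}
\item[(a)] For any $a_i\in A$ there is a homomorphism $\chi:P\to A$ with $\chi(\mu_i)=a_i$ for all $i$.
\item[(b)] A class in $H^2(U,A)$ is zero if, for every $i$, it vanishes on every torus swept out by the fibers of $S_i$ over a loop in $D_i$.
\end{enumerate}

Let $\alpha\in H^2(P,A)$ be the class of $E$. A torus as in (b) defines a homomorphism $\Z^2\to P$, which sends the generators to $\mu_i$ and to some $\lambda\in P_i$. By Lemma \ref{mer}(i), $\lambda$ commutes with $T_i$. So by \eqref{equiv}, any lift of $\lambda$ commutes with $e_{T_i}$. Thus our homomorphism lifts to $E$, and $\alpha$ vanishes on the torus. By (b), the image of $\alpha$ in $H^2(U,A)$ is zero. The map $H^2(P,A)\to H^2(U,A)$ is injective, because a $K(P,1)$ is obtained from $U$ by attaching cells of dimension at least $3$. Hence $\alpha=0$, and we may identify $E$ with $A\times P$.

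Write $e_{T_i}=(a_i,\mu_i)$, and choose $\chi$ as in (a). The splitting $p\mapsto(\chi(p),p)$ sends $\mu_i$ to $e_{T_i}$. By Lemma \ref{mer}(ii) and \eqref{equiv}, it sends $T^{n_T}$ to $e_T$ for every $T\in\T$.
\end{proof}

\section{Flatness of the Hecke algebra}

\subsection{The flatness theorem}

For each $\gamma\in\Gamma$ choose a lift $b_\gamma\in B$, with $b_1=1$. By Lemma \ref{mer}(iii), the algebra $\mathcal H_\tau(X,G)$ reduces to $\C[\Gamma]$ at $\tau=0$.

\begin{theorem}[Etingof]\label{main}
If $\pi_2(X)\otimes\Q=0$, then $\mathcal H_\tau(X,G)$ is a flat formal deformation of $\C[\pi_1^{\rm orb}(X/G)]$. More precisely, the map $\gamma\mapsto b_\gamma$ extends to an isomorphism of topological $\C[[\tau]]$-modules $\C[\Gamma][[\tau]]\to\mathcal H_\tau(X,G)$.
\end{theorem}

\subsection{Deformation of the regular representation}

Let $R_N=\C[\tau]/\m^{N+1}$, and let $F_N$ be the free $R_N$-module with basis $v_\gamma$, $\gamma\in\Gamma$.

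\begin{lemma}\label{lift}
Assume that $\pi_2(X)\otimes\Q=0$. For each $N\ge0$ there is an $R_N$-linear representation $\rho_N$ of $B$ on $F_N$ which satisfies the relations \eqref{hecke}, and such that $\rho_N(b_\gamma)v_1=v_\gamma$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
For $N=0$ take the regular representation of $\Gamma$. Let $N\ge1$, and suppose that $\bar\rho=\rho_{N-1}$ is given. Put $F=F_N$ and $J=\m^N\subset R_N$, so that $F/JF=F_{N-1}$ and $\m J=0$. All operators below are $R_N$-linear.

\smallskip
{\bf Step 1. A central extension.} Define the group
$$
L=\{(b,\phi)\in B\times GL(F):\ \phi\text{ reduces to }\bar\rho(b)\text{ modulo }J\}.
$$
Any operator on $F/JF$ lifts to $F$, since $F$ is free. Any lift of an invertible operator is invertible, since $J^2=0$. So $L\to B$ is surjective, and its kernel $A=1+\Hom(F,JF)$ is a complex vector space. Let $E\subset L$ be the preimage of $P$.

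By \eqref{hecke} and Lemma \ref{mer}(iii), the group $P$ acts trivially in $\bar\rho$ modulo $\m$. Thus $(\phi-1)F\subset\m F$ for $(p,\phi)\in E$. As $\m J=0$, we get $(\phi-1)a=a(\phi-1)=0$ for all $a\in\Hom(F,JF)$. Hence $E$ is a central extension of $P$ by $A$.

\smallskip
{\bf Step 2. The action of $P$.} For $T\in\T$ choose $(T,\theta)\in L$, and put
$$
e_T=\bigl(T^{n_T},\,1+h_T(\theta)\bigr).
$$
This element lies in $E$, because $\bar\rho$ satisfies \eqref{hecke}. \emph{It does not depend on $\theta$}: two choices agree modulo $J$, while the coefficients of $h_T$ lie in $\m$. In particular, for $(b,\phi)\in L$ we may compute $e_{bTb^{-1}}$ using $\phi\theta\phi^{-1}$, which gives
\begin{equation}\label{conj}
(b,\phi)\,e_T\,(b,\phi)^{-1}=e_{bTb^{-1}}.
\end{equation}
So Lemma \ref{ext} applies. It yields a homomorphism $s:P\to GL(F)$ which lifts $\bar\rho|_P$ and satisfies
\begin{equation}\label{sT}
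s(T^{n_T})=1+h_T(\theta)\quad\text{for all }T\in\T,\ (T,\theta)\in L.
\end{equation}
Moreover,
\begin{equation}\label{norm}
\phi\,s(p)\,\phi^{-1}=s(bpb^{-1})\quad\text{for all }p\in P,\ (b,\phi)\in L.
\end{equation}
Indeed, both sides are multiplicative in $p$, and by \eqref{conj} they agree on the generators $T^{n_T}$.

\smallskip
{\bf Step 3. The action of $B$.} Each element of $B$ is uniquely of the form $pb_\gamma$ with $p\in P$. Define a map $u:B\to F$ and operators $\rho(b)$, $b\in B$, by
$$
u(pb_\gamma)=s(p)v_\gamma,\qquad \rho(b)v_\gamma=u(bb_\gamma).
$$
Then $u(pb)=s(p)u(b)$ for all $p\in P$, $b\in B$. Modulo $J$ we have $u(b)=\bar\rho(b)v_1$, so $\rho(b)$ reduces to $\bar\rho(b)$. Thus $(b,\rho(b))\in L$, and \eqref{norm} gives
$$
\rho(b)u(pb_\gamma)=\rho(b)s(p)v_\gamma=s(bpb^{-1})\rho(b)v_\gamma
=s(bpb^{-1})u(bb_\gamma)=u(bpb_\gamma).
$$
In other words, $\rho(b)u(b')=u(bb')$ for all $b,b'\in B$. Since the vectors $u(b')$ span $F$, it follows that $\rho$ is a representation of $B$. By construction, $\rho(b_\gamma)v_1=v_\gamma$ and $\rho|_P=s$. Taking $\theta=\rho(T)$ in \eqref{sT}, we see that $\rho$ satisfies \eqref{hecke}. So we can set $\rho_N=\rho$.
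\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $I_N\subset R_N[B]$ be the ideal of the relations \eqref{hecke}, and let $W_N\subset R_N[B]$ be the $R_N$-span of the elements $b_\gamma$. The quotient $R_N[B]/I_N$ reduces to $\C[\Gamma]$ modulo $\m$, and $\m$ is nilpotent in $R_N$. Hence $R_N[B]=W_N+I_N$. By Lemma \ref{lift}, the map $w\mapsto\rho_N(w)v_1$ kills $I_N$ and is injective on $W_N$. Therefore
$$
R_N[B]=W_N\oplus I_N.
$$
Now pass to the inverse limit over $N$. The limit of the $I_N$ is the closed ideal defining $\mathcal H_\tau(X,G)$, and the limit of the $W_N$ is $\C[\Gamma][[\tau]]$. This proves the theorem. \qed

\subsection{Examples}

\begin{example}
Let $X$ be a vector space and $G$ a complex reflection group. Then $P$ is the usual pure braid group, and we recover the formal flatness of the Hecke algebra of \cite{BMR} without Dunkl operators. For $X=\C$ and $G=\Z/n\Z$, with lifts $1,T,\dots,T^{n-1}$, Step 3 produces the companion matrix of the Hecke polynomial.
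\end{example}

\begin{example}
Let $X=\C\mathbb P^1$, with $G=\Z/n\Z$, $n\ge 2$, acting by rotations. Then $D=\{0,\infty\}$ and $\mu_0\mu_\infty=1$, so statement (a) in the proof of Lemma \ref{ext} fails. Accordingly, the generator of $B=\Z$ is subject to two independent Hecke relations, and the deformation is not flat.
\end{example}

\section{Further results}

\subsection{Discrete groups}
It is remarked in \cite{Et} that $G$ may be any discrete group acting faithfully, holomorphically and properly discontinuously. Our proof covers this case unchanged, since it uses only the action of $\Gamma$ on $\widetilde X$.

\subsection{Almost complex manifolds}
Theorem \ref{main} remains true if $X$ carries only a $G$-invariant almost complex structure, for example if $G$ is a finite group of symplectomorphisms. Reflection hypersurfaces are then the components of fixed sets of real codimension $2$. Indeed, the complex structure was used only to obtain smooth charts in which the stabilizers act $\C$-linearly, and to make the normal bundle of $D$ a complex line bundle. The exponential map of an invariant Hermitian metric provides such charts, and the normal bundle is still a complex line bundle.

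\subsection{A weaker hypothesis}
The conclusion of Theorem \ref{main} holds as soon as the map $\pi_2(X')\otimes\Q\to\pi_2(X)\otimes\Q$ is surjective. Only Lemma \ref{ext} needs to be checked. Under this hypothesis, a class in $H^2(M,A)$ which vanishes on all spheres in $U$ is zero. So $H^2(M,A)\to H^2(U,A)$ is injective, and the Gysin sequence still gives (a). The image of $\alpha$ in $H^2(U,A)$ vanishes on the tori in (b), hence is the restriction of some $\beta\in H^2(M,A)$. It also vanishes on all spheres in $U$, since it comes from $H^2(P,A)$. Thus $\beta=0$, so $\alpha=0$, and the proof concludes as before.

\end{document}
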